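\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact correlation function and momentum distribution of
three-dimensional quasicondensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Gaussian hydrodynamic theory of phase fluctuations for a
three-dimensional Thomas-Fermi cloud in a cigar-shaped trap. All
collective modes are kept, with Bose statistics, at any temperature and
at finite aspect ratio. The density matrix is the sum of a quasicondensate
term, whose decay law is elementary, and a positive background of short
range. For long traps we deduce the momentum distribution before and
after release, the exact maximal error of the local density
approximation, and a logarithmic correction to the linewidth. We also
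show that the fraction of the quasicondensate in a single orbital lies
between $15/(4T/T_\phi+16)$ and $15/(4T/T_\phi+15)$.
\end{abstract}

\maketitle

A degenerate Bose gas can have a smooth density profile without being
phase coherent. In one dimension (1D), thermal phonons randomize the phase
of a trapped cloud above a temperature $T_\phi$, and the condensate turns
into a \emph{quasicondensate} \cite{petrov1d}. The same happens to a
three-dimensional (3D) cloud in a sufficiently long trap \cite{petrov3d}.
This regime has been studied through density ripples \cite{dettmer}, Bragg
spectroscopy \cite{richard} and interferometry \cite{hellweg,hugbart}.

When density fluctuations are neglected, the one-body density matrix is
\begin{equation}\label{G}
G(\mathbf r,\mathbf r')=\sqrt{n_0(\mathbf r)n_0(\mathbf r')}\,
e^{-\Delta\phi^2(\mathbf r,\mathbf r')/2},
\end{equation}
where $n_0$ is the density and $\Delta\phi^2$ is the variance of the phase
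difference. Experiments probe the axial correlation function and momentum
distribution,
\begin{align}
\mathcal C(s)&=\int d^2\rho\,dZ\;
G(\boldsymbol\rho,Z+\tfrac s2;\boldsymbol\rho,Z-\tfrac s2),\label{C}\\
\mathcal P(p)&=\frac1{2\pi\hbar}\int ds\;\mathcal C(s)\,e^{-ips/\hbar}.
\label{P}
\end{align}
For a very long 3D cloud, Petrov \emph{et al.} \cite{petrov3d} wrote
$\Delta\phi^2$ as a series over the axial branch of excitations, with
classical occupation numbers. Gerbier \emph{et al.} \cite{gerbier03}
replaced this series by a local density approximation (LDA), which they
found numerically to be accurate for $T\ge8T_\phi$, and obtained a nearly
Lorentzian $\mathcal P$. The LDA was later improved and extended to the
1D-3D crossover \cite{gerbier04}. Treatments that go beyond the LDA exist
for strictly 1D gases \cite{petrov1d,bogoliubov,takacs}. Transverse modes
have been included analytically for a homogeneous box \cite{mathey}, and
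in traps through classical-field simulations \cite{garrett}. Our first aim
is to find the decay of $G$ in the trapped 3D cloud without the LDA,
without discarding any mode, and without assuming classical occupations or
an infinitely elongated trap. Our second aim is to draw the consequences
for $\mathcal C$ and $\mathcal P$ at all values of $T/T_\phi$.

We begin by isolating a component of the phase that is exactly a Brownian
motion along a curvilinear coordinate. We then prove that all the other
components are correlated only over short distances. Specializing to long
traps, we compute the momentum distribution, compare it with the LDA, and
bound the eigenvalues of the density matrix. Free expansion is treated
last.

The cloud contains $N_0$ atoms of mass $M$, with coupling constant $g$ and
chemical potential $\mu$. The trap is harmonic and axially symmetric, with
$\lambda=\omega_z/\omega_\perp\le3/4$. The Thomas-Fermi density is
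$n_0=n_{\rm m}(1-\rho^2/R^2-z^2/L^2)$, where $n_{\rm m}=\mu/g$,
$L^2=2\mu/M\omega_z^2$, $R=\lambda L$ and $N_0=8\pi n_{\rm m}R^2L/15$.
As in \cite{petrov3d,gerbier03}, we set
\begin{equation}
k_BT_\phi=\frac{15N_0\hbar^2}{16ML^2},\qquad t=\frac T{T_\phi},\qquad
L_\phi=\frac Lt .
\end{equation}
Fluctuations are governed by the hydrodynamic Hamiltonian \cite{wu}
\begin{equation}\label{H}
H=\int d^3r\left[\frac{\hbar^2n_0}{2M}(\nabla\phi)^2+\frac g2\,\delta n^2
\right],
\end{equation}
with $\delta n$ conjugate to $\phi$. The word ``exact'' refers throughout
to the theory defined by Eqs.~(\ref{G}) and (\ref{H}).

The squared mode frequencies are the eigenvalues of
$\Omega^2=-(g/M)\nabla\cdot n_0\nabla$. At equal times the phase is a
Gaussian field with covariance
\begin{equation}
\frac{g}{2\hbar\Omega}\coth\frac{\hbar\Omega}{2k_BT}
=\frac{gk_BT}{\hbar^2}\sum_{m=-\infty}^{\infty}\frac1{\Omega^2+\nu_m^2},
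\end{equation}
where $\nu_m=2\pi mk_BT/\hbar$. A uniform phase plays no role in
Eq.~(\ref{G}). This Matsubara sum, used for trapped 1D gases in
\cite{bogoliubov}, shows that $\phi$ is distributed as a sum of
independent fields $\phi_m$, $m\ge0$. Their weights are $e^{-E_m/2}$, with
\begin{align}
E_0&=\frac{\hbar^2}{Mk_BT}\int d^3r\,n_0(\nabla\phi_0)^2,\label{E0}\\
E_{m\ge1}&=\frac{\hbar^2}{2Mk_BT}\int d^3r\Big[n_0(\nabla\phi_m)^2
+\frac{M\nu_m^2}{g}\phi_m^2\Big].\label{Em}
\end{align}

To analyze $\phi_0$ we use prolate spheroidal coordinates, in which the
hydrodynamic wave equation is known to separate \cite{fliesser}. Let
$\epsilon=\sqrt{1-\lambda^2}$ be the eccentricity of the cloud, and place
the foci at $z=\pm f$, with $f=\epsilon L$. If $r_\pm$ is the distance to
the focus at $\mp f$, the coordinates are the azimuth $\theta$ and
\begin{equation}\label{coord}
\xi=\frac{r_++r_-}{2f},\qquad \eta=\frac{r_+-r_-}{2f}.
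\end{equation}
Then $z=f\xi\eta$, $\rho^2=f^2(\xi^2-1)(1-\eta^2)$, and the cloud fills
the rectangle $1\le\xi\le1/\epsilon$, $|\eta|\le1$. The density
factorizes,
\begin{equation}
n_0=n_{\rm m}\,v(\xi)\,(1-\epsilon^2\eta^2),\qquad
v=\frac{1-\epsilon^2\xi^2}{\lambda^2},
\end{equation}
and Eq.~(\ref{E0}) becomes
\begin{multline}\label{Esph}
E_0=\frac{\hbar^2fn_{\rm m}}{Mk_BT}\int d\eta\,d\xi\,d\theta\;
v(\xi)(1-\epsilon^2\eta^2)\\
\times\Big[(1-\eta^2)(\partial_\eta\phi_0)^2
+(\xi^2-1)(\partial_\xi\phi_0)^2\\
+\Big(\frac1{\xi^2-1}+\frac1{1-\eta^2}\Big)(\partial_\theta\phi_0)^2\Big].
\end{multline}

We write $\phi_0=\Phi(\eta)+\phi_\perp$, where $\Phi$ is the average of
$\phi_0$ over a hyperboloid of constant $\eta$, with weight
$v\,d\xi\,d\theta$. This weight does not depend on $\eta$, so
$\partial_\eta\phi_\perp$ has zero average too. The cross term in
Eq.~(\ref{Esph}) therefore vanishes, and $\Phi$ and $\phi_\perp$ are
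independent. Since
$\int v\,d\xi=(1-\epsilon)(2+\epsilon)/[3\epsilon(1+\epsilon)]$, we find
\begin{equation}
E_0[\Phi]=\frac1{At}\int d\eta\,(1-\eta^2)(1-\epsilon^2\eta^2)\,
(\partial_\eta\Phi)^2,
\end{equation}
with $A=3(1+\epsilon)^2/[4(2+\epsilon)]$. This equals
$t^{-1}\int du\,(\partial_u\Phi)^2$ in the variable
\begin{equation}\label{u}
u(\mathbf r)=\frac A{\lambda^2}
\left[\artanh\eta-\epsilon\artanh(\epsilon\eta)\right].
\end{equation}
Hence $\Phi$ is a Brownian motion in $u$:
\begin{equation}\label{brown}
\langle[\Phi(\mathbf r)-\Phi(\mathbf r')]^2\rangle
=t\,|u(\mathbf r)-u(\mathbf r')|.
\end{equation}
The mechanism is the one that makes circle averages of a planar Gaussian
free field Brownian \cite{sheffield}.

Next we show that $\phi_\perp$ and the $\phi_{m\ge1}$ have a short range.
One estimate covers all of them. It adapts the energy-decay argument used
for Saint-Venant's principle in elasticity \cite{toupin}. Take a Gaussian
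field with weight $e^{-E/2}$, where $E[h]=\int dx\,\mathcal E_x(h)$ and
\begin{equation}\label{hyp}
\mathcal E_x(h)=\|\partial_xh\|_x^2+B_x(h),\qquad B_x(h)\ge q^2\|h\|_x^2 .
\end{equation}
Here $\|\cdot\|_x$ is a weighted $L^2$ norm on the cross section at $x$,
with scalar product $(\cdot,\cdot)_x$, and $B_x$ is a quadratic form
without $x$ derivatives. Let $X$ and $X'$ be linear functionals of the
field supported in $x\le x_1$ and $x\ge x_2$, respectively. Then
\begin{equation}\label{lemma}
|\langle XX'\rangle|\le e^{1-q(x_2-x_1)}
\sqrt{\langle X^2\rangle\langle X'^2\rangle}.
\end{equation}

To prove this, let $E(\cdot,\cdot)$ be the bilinear form of $E$, and
define $h,h'$ by $E(h,\cdot)=X$ and $E(h',\cdot)=X'$. Then
$\langle X^2\rangle=E[h]$ and $\langle XX'\rangle=X(h')$. For any function
$\zeta(x)$ that vanishes on $x\le x_1$, we have $E(h,\zeta h)=0$. Letting
$\zeta$ tend to a step at $x>x_1$ gives
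\begin{equation}
\int_x^\infty dy\,\mathcal E_y(h)=-(h,\partial_xh)_x
\le\frac{\mathcal E_x(h)}{2q}.
\end{equation}
By integration, the energy of $h$ to the right of $x$ is at most
$e^{-2q(x-x_1)}\langle X^2\rangle$. Likewise, the energy of $h'$ to the
left of $x$ is at most $e^{-2q(x_2-x)}\langle X'^2\rangle$. We may assume
$x_2-x_1\ge1/q$, since Eq.~(\ref{lemma}) is otherwise trivial. Now let
$\zeta$ fall linearly from 1 to 0 on an interval of length $1/q$ inside
$[x_1,x_2]$. Then
\begin{multline}
\langle XX'\rangle=E(h,\zeta h')-E(h',\zeta h)\\
=\int dx\,\frac{d\zeta}{dx}
\left[(\partial_xh,h')_x-(\partial_xh',h)_x\right].
\end{multline}
By Eq.~(\ref{hyp}), the integrand is at most
$[\mathcal E_x(h)\mathcal E_x(h')]^{1/2}$ in modulus. The Cauchy-Schwarz
inequality on the interval, with the two energy bounds, gives
Eq.~(\ref{lemma}).

For $\phi_{m\ge1}$ we take $x=z$. Because $n_0\le\mu/g$, Eq.~(\ref{Em})
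has the form (\ref{hyp}) with $q=\nu_m/c$, where $c=\sqrt{\mu/M}$.

For $\phi_\perp$ we take $x=\arcsin\eta$, and we claim that
$q=1/\lambda$. For the azimuthal harmonics that depend on $\theta$, this
follows from the last term of Eq.~(\ref{Esph}), whose coefficient is at
least $\epsilon^2/\lambda^2+1=1/\lambda^2$. The axially symmetric part is,
at fixed $\eta$, a function $h(\xi)$ with $\int vh\,d\xi=0$. With
$V=\int v\,d\xi$ and $D=1/\epsilon-1$,
\begin{align}
\int vh^2d\xi&=\frac1V\iint_{\xi_1<\xi_2}v_1v_2\,(h_2-h_1)^2\,
d\xi_1d\xi_2\nonumber\\
&\le\frac DV\int d\xi\,(\partial_\xi h)^2
\Big(\int_1^\xi v\Big)\Big(\int_\xi^{1/\epsilon}v\Big)\nonumber\\
&\le D\int d\xi\,v\,(\xi^2-1)(\partial_\xi h)^2 .
\end{align}
In the last step we used that $v$ is concave and decreases from 1 to 0.
This gives $V\ge D/2$, and bounds the two brackets by $(\xi^2-1)/2$ and
$Dv(\xi)$. Finally, $D=\lambda^2/[\epsilon(1+\epsilon)]\le\lambda^2$ for
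$\lambda\le3/4$, which proves the claim. To convert $x$ into an axial
distance, note that $z'-z=f\xi'(\eta'-\eta)+f(\xi'-\xi)\eta$, with
$f\xi'\le L$ and $f|\xi'-\xi|\le L-f\le\lambda R$. Thus
$x'-x\ge(z'-z-\lambda R)/L$ whenever the right-hand side is positive.

As always in 3D, the short-wavelength part of the phase needs a cutoff.
We average $\phi_\perp+\sum_{m\ge1}\phi_m$, with any smooth weight, over a
cell of radius $b$ around each point, $b$ being of the order of the
healing length. Let $\Gamma(\mathbf r,\mathbf r')$ be the covariance of
this average, and $\Gamma(\mathbf r)$ its variance. The field $\Phi$ needs
no cutoff. Averaging it as well would, for well-separated cells, only
replace $u$ by its cell average and change local factors. Summing
Eq.~(\ref{lemma}) over the independent fields with the Cauchy-Schwarz
inequality, we obtain
\begin{gather}
|\Gamma(\mathbf r,\mathbf r')|\le\kappa(z-z')
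\sqrt{\Gamma(\mathbf r)\Gamma(\mathbf r')},\label{Gam}\\
\kappa(s)=\min\big\{1,\,e^{1-(|s|-d)/\ell}\big\},\nonumber
\end{gather}
where $d=2b+\lambda R$ and $\ell=\max\{R,\ \hbar c/2\pi k_BT\}$.

We can now state our main result. Inserting Eq.~(\ref{brown}) and the
covariance $\Gamma$ in Eq.~(\ref{G}) gives $G=G_{\rm qc}+G_{\rm b}$, with
\begin{gather}
G_{\rm qc}=\sqrt{n_{\rm qc}(\mathbf r)n_{\rm qc}(\mathbf r')}\,
e^{-t|u(\mathbf r)-u(\mathbf r')|/2},\label{main}\\
|G_{\rm b}|\le\kappa(z-z')\sqrt{n_{\rm b}(\mathbf r)n_{\rm b}(\mathbf r')}.
\label{back}
\end{gather}
Here $n_{\rm qc}=n_0e^{-\Gamma(\mathbf r)}$ is the quasicondensate
density, and $n_{\rm b}=n_0-n_{\rm qc}$ is the density of the background.
Indeed, $G_{\rm b}=G_{\rm qc}[e^{\Gamma(\mathbf r,\mathbf r')}-1]$.
Expanding the exponential and using Eq.~(\ref{Gam}) bounds the bracket by
$\kappa[(e^{\Gamma(\mathbf r)}-1)(e^{\Gamma(\mathbf r')}-1)]^{1/2}$, which
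gives Eq.~(\ref{back}). Both $G_{\rm qc}$ and $G_{\rm b}$ are positive
operators, because pointwise products of positive-definite kernels are
positive definite.

At axial distances well beyond $d+\ell$, transverse modes and quantum
fluctuations thus only renormalize the local amplitude. The decay law,
given by Eqs.~(\ref{coord}) and (\ref{u}), is elementary and independent
of the cutoff. On the axis at the trap center, it replaces $L_\phi$ by
\begin{equation}
\frac{\epsilon}{A}L_\phi=\frac{4\epsilon(2+\epsilon)}{3(1+\epsilon)^2}
L_\phi=\Big[1-\frac{\lambda^2}6+O(\lambda^4)\Big]L_\phi .
\end{equation}
The 1D picture is therefore quite robust: the change is 5\% for a cloud
only twice as long as it is wide. Integrating Eq.~(\ref{back}) also bounds
the contribution of the background to the momentum distribution,
\begin{equation}
0\le\mathcal P_{\rm b}(p)\le\frac{(d+2\ell)N_{\rm b}}{\pi\hbar},
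\qquad N_{\rm b}=\int d^3r\,n_{\rm b}.
\end{equation}
For $t\gtrsim1$ the quasicondensate peak has a height of order
$N_0L_\phi/\hbar$. The background is smaller by a factor of order
$N_{\rm b}(d+\ell)/N_0L_\phi$ at most. This makes quantitative the
separation between peak and background assumed in \cite{gerbier03}.

From here on we study the peak alone and, as in
\cite{petrov3d,gerbier03}, neglect the depletion by setting
$n_{\rm qc}=n_0$. Equations (\ref{C}), (\ref{P}) and (\ref{main}) then give
$\mathcal C$ and $\mathcal P$ as integrals of elementary functions for
every $t$ and $\lambda$. We make them explicit for $\lambda\to0$,
measuring $z$, $Z$ and $s$ in units of $L$. In this limit $\eta\to z$ and
\begin{equation}\label{u0}
u(z)=\int_0^z\frac{dy}{(1-y^2)^2}
=\frac12\Big[\frac z{1-z^2}+\artanh z\Big].
\end{equation}
The series of \cite{petrov3d} is the eigenmode expansion of
$t|u(z)-u(z')|$, and Eq.~(\ref{u0}) is the counterpart of the logarithm
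found in 1D \cite{petrov1d}.

Put $w=1-Z^2$, $\bar w=w-s^2/4$ and $\delta=|Zs|$. The radial integral of
$\sqrt{n_0n_0'}$ is $(15N_0/16L)W$, where
\begin{equation}
W=2\int_\delta^{\bar w}\!dy\sqrt{y^2-\delta^2}
=\bar w\sqrt{\bar w^2-\delta^2}-\delta^2\arcosh\frac{\bar w}\delta
\end{equation}
for $|Z|+|s|/2<1$, and $W=0$ otherwise. Consequently
$\mathcal C=N_0\int dZ\,K$ and $\mathcal P=(N_0L/\hbar)F(pL/\hbar)$, with
\begin{gather}
K(Z,s)=\tfrac{15}{16}\,W\,e^{-t|u(Z+s/2)-u(Z-s/2)|/2},\label{K}\\
F(k)=\frac1{2\pi}\iint dZ\,ds\;K(Z,s)\,e^{-iks}.\label{F}
\end{gather}
These formulas hold from the Heisenberg-limited regime $t=0$ to the
Lorentzian regime $t\gg1$.

The momentum distribution $F_{\rm LDA}$ of \cite{gerbier03} results from
replacing $K$ by $K_{\rm LDA}=\frac{15}{16}w^2e^{-t|s|/2w^2}$. Now
$W\le w^2$. Moreover $du/dz$ is convex, so that
$|u(Z+s/2)-u(Z-s/2)|\ge|s|/w^2$. Hence $0\le K\le K_{\rm LDA}$ everywhere,
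and
\begin{multline}\label{err}
\max_k|F-F_{\rm LDA}|=\frac1{2\pi}\iint dZ\,ds\,(K_{\rm LDA}-K)\\
=F_{\rm LDA}(0)-F(0)\equiv\Delta(t).
\end{multline}
At every temperature the LDA overestimates the coherence, and its largest
error occurs at the top of the line.

To evaluate the error at large $t$, let $a=|s|/w$ and
$\sigma=t|s|/2w^2$. For $a\le1/2$, Taylor expansion gives, uniformly in
$Z$,
\begin{gather}
\frac W{w^2}=1-a^2\Big[\frac12+Z^2\ln\frac2{|Z|a}\Big]+O(a^4),\\
\frac t2\big|u(Z+\tfrac s2)-u(Z-\tfrac s2)\big|
=\sigma\Big[1+\frac{1+5Z^2}6a^2+O(a^4)\Big].\nonumber
\end{gather}
It follows that
\begin{equation}\label{ratio}
\frac K{K_{\rm LDA}}=1-a^2\Big[\frac12+Z^2\ln\frac2{|Z|a}
+\frac{1+5Z^2}6\sigma\Big]+\mathcal R,
\end{equation}
where $|\mathcal R|\le{\rm const}\times a^4(1+|\ln a|)(1+\sigma)^2$. The
same bound holds for $a>1/2$, simply because $0\le K\le K_{\rm LDA}$.
Since $a=2w\sigma/t$ and $ds=2w^2d\sigma/t$, the integral of
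$K_{\rm LDA}|\mathcal R|$ is $O(t^{-5}\ln t)$. The $s$ integrals of the
other terms are elementary. With $Q=t/2w^2+ik$ and the digamma function
$\psi$, we obtain, uniformly in $k$,
\begin{multline}\label{corr}
F(k)=\frac{15}{16\pi}\,{\rm Re}\int_{-1}^1dZ\,\bigg\{\frac{w^2}Q
-\frac{t(1+5Z^2)}{2w^2Q^4}\\
-\frac{1+2Z^2[\ln(2wQ/|Z|)-\psi(3)]}{Q^3}\bigg\}
+O\Big(\frac{\ln t}{t^5}\Big).
\end{multline}
The first term is the LDA. At $k=0$ all the integrals reduce to beta
functions and their derivatives. We find $F_{\rm LDA}(0)=32/(21\pi t)$ and
\begin{equation}\label{Delta}
\frac{\Delta(t)}{F_{\rm LDA}(0)}=\frac{64}{143}\,\frac{\ln t+c_0}{t^2}
+O\Big(\frac{\ln t}{t^4}\Big),
\end{equation}
where
$c_0=\frac{35}2-\psi(3)-\psi(7)-\frac12\psi(\frac32)+\frac32\psi(\frac{17}2)
\approx17.81$. The leading term is still 4\% at $T=15T_\phi$. The
logarithm arises because the two points sample slices of different radii.
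It is also missed by the improved LDA of \cite{gerbier04}, which amounts
here to replacing $W$ by $\bar w^2-\delta^2$.

The logarithm also enters the half-width at half-maximum $\Delta p$.
According to Eq.~(\ref{corr}),
$tF(ty)=F_0(y)-t^{-2}\ln t\,F_1(y)+O(t^{-2})$, with
\begin{align}
F_0(y)&=\frac{15}{8\pi}\int_{-1}^1\frac{w^4\,dZ}{1+4y^2w^4},\\
F_1(y)&=\frac{15}\pi\int_{-1}^1dZ\,Z^2w^6\,
\frac{1-12y^2w^4}{(1+4y^2w^4)^3}.
\end{align}
The function $F_0$ decreases strictly for $y>0$. Define $\alpha$ by
$F_0(\alpha)=F_0(0)/2$. Solving $F(k)=F(0)/2$ gives
\begin{equation}\label{width}
\Delta p^2=\Big(\frac{\alpha\hbar}{L_\phi}\Big)^2
+\frac{\hbar^2}{L^2}\Big[c_1\ln\frac T{T_\phi}+O(1)\Big],
\end{equation}
with $c_1=\alpha[F_1(0)-2F_1(\alpha)]/|F_0'(\alpha)|$.

Both constants can be bounded directly. Let $I_n=\int_{-1}^1w^ndZ$, so
that $I_n/I_{n-1}=2n/(2n+1)$. Jensen's inequality, applied to $F_0$ with
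weight $w^4$ and to $F_0(0)-F_0$ with weight $w^8$, gives
\begin{equation}
\frac{I_4}{I_8}\le4\alpha^2\le
\Big(\frac{2I_8}{I_4}-\frac{I_{12}}{I_8}\Big)^{-1},
\end{equation}
whence $0.58<\alpha<0.63$. (The familiar value $0.67$ is the width of an
approximating Lorentzian \cite{gerbier03}.) At $y=\alpha$, the fraction in
the integrand of $F_1$ is at most $\max\{0,1-12\alpha^2w^4\}\le1-w^4$. The
mean of $w^4$ with weight $Z^2w^6$ is
$(14\cdot16\cdot18\cdot20)/(17\cdot19\cdot21\cdot23)>1/2$. Therefore
$F_1(\alpha)<F_1(0)/2$ and $c_1>0$. The empirical rule of
\cite{gerbier03}, which adds a constant Heisenberg width in quadrature, is
thus an interpolation and not the asymptotic law.

Equation (\ref{main}) also determines how many atoms occupy a single
orbital. This is the condensate number of Penrose and Onsager
\cite{penrose}, which for quasicondensates is usually extracted from
simulations \cite{cockburn,garrett}. The eigenfunctions of $G_{\rm qc}$
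with nonzero eigenvalues $\mathcal N_0\ge\mathcal N_1\ge\cdots$ have the
form $\sqrt{n_0}\,h_j(u)$. From now on $w=1-z^2$ is regarded as a function
of $u$. Since $dz=w^2du$,
\begin{equation}
\mathcal N_jh_j(u)=\frac{15N_0}{16}\int du'\,e^{-t|u-u'|/2}\,
w^4(u')\,h_j(u').
\end{equation}
As usual for an exponential kernel, applying $t^2/4-\partial_u^2$ turns
this into a differential equation,
\begin{equation}\label{SL}
-h_j''+\frac{t^2}4h_j=\Lambda_jw^4h_j,\qquad
\Lambda_j=\frac{15N_0t}{16\mathcal N_j},
\end{equation}
with $h_j\to0$ as $u\to\pm\infty$.

We compare Eq.~(\ref{SL}) with a solvable problem. For $z\ge0$, the
function $S=\sqrt{1-w^4}$ satisfies
$S^2=z^2(1+w+w^2+w^3)\ge4z^2w^2$. Hence
$dS/du=4zw^5/S\le2(1-S^2)$, which implies $S\le\tanh2u$, that is,
$w^4\ge\sech^22u$. With $\sech^22u$ in place of $w^4$, Eq.~(\ref{SL}) is
the P\"oschl-Teller problem \cite{landau}, whose eigenvalues are
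$(t+4j)(t+4j+4)/4$. By the min-max principle these are upper bounds on the
$\Lambda_j$, so that
\begin{equation}\label{occ}
\frac{\mathcal N_j}{N_0}\ge\frac{15\,t}{4(t+4j)(t+4j+4)},
\qquad j=0,1,2,\dots
\end{equation}
The right-hand sides add up to $15/16$, and the left-hand sides to 1.
Equation (\ref{occ}) therefore gives the whole spectrum with a summed
error of exactly $1/16$, at any $t>0$.

For an upper bound on $\mathcal N_0$, take $Y=(15z-10z^3+3z^5)/8$. It
obeys $dY/du=15w^4/8$ and
$1-Y^2=w^3(64-33z^2+9z^4)/64\ge w^4$. Expanding
$\int du\,(h'+tYh/2)^2\ge0$ and integrating by parts, we get
\begin{equation}
\int du\Big(h'^2+\frac{t^2}4h^2\Big)\ge
\Big(\frac{t^2}4+\frac{15t}{16}\Big)\int du\,w^4h^2 .
\end{equation}
This is a lower bound on $\Lambda_0$. Together with Eq.~(\ref{occ}), it
yields
\begin{equation}\label{PO}
\frac{15}{4T/T_\phi+16}\le\frac{\mathcal N_0}{N_0}\le
\frac{15}{4T/T_\phi+15}.
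\end{equation}
The condensate fraction is thus known through the entire crossover. It
lies between $0.75$ and $0.79$ at $T=T_\phi$, and between $0.31$ and
$0.32$ at $T=8T_\phi$.

Bragg spectra are often recorded after the trap has been switched off
\cite{richard}. We consider the regime of \cite{gerbier03}: the trap is
long, the time of flight greatly exceeds $\omega_\perp^{-1}$, and the
fluctuating phase is assumed frozen. The scaling solution
\cite{kagan,castin} then dilates the radial coordinates and adds a radial
phase, neither of which affects $\mathcal C$. It also multiplies the field
by $e^{i\beta z^2/2}$, with $\beta=\pi\mu/\hbar\omega_\perp$. The
occupations $\mathcal N_j$ are unchanged, and the momentum distribution
becomes
\begin{equation}\label{Fexp}
F_\beta(k)=\frac1{2\pi}\iint dZ\,ds\;K(Z,s)\,e^{-i(k-\beta Z)s}.
\end{equation}
Replacing $K$ by $K_{\rm LDA}$ gives back the expression of
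\cite{gerbier03}. Our error estimates involved only integrals of absolute
values, so the extra phase factor does not alter them. The absolute error
of the LDA is at most $\Delta(t)$ for all $k$ and $\beta$. Equation
(\ref{corr}) holds for $F_\beta$ with $Q=t/2w^2+i(k-\beta Z)$, and its
remainder is uniform in both $k$ and $\beta$.

To conclude, the phase of a cigar-shaped Thomas-Fermi cloud is the sum of
a Brownian motion, constant on confocal hyperboloids, and an independent
field of short range. This gives the decay law (\ref{main}) with all
hydrodynamic modes included, at any temperature and for every
$\omega_z/\omega_\perp\le3/4$. For long traps it leads to the momentum
distributions (\ref{F}) and (\ref{Fexp}), to the sharp error (\ref{err})
of the LDA and its correction (\ref{corr}), and to the condensate fraction
(\ref{PO}). Density fluctuations, vortices and particle-like thermal
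excitations lie outside the theory solved here, and the momentum and
occupation formulas neglect the depletion. Within these limits, the
results allow the temperature and the condensate number to be inferred
from coherence measurements at any $T/T_\phi$.

\end{document}
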